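\documentclass[10pt,reqno]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\sect}[1]{\vskip+0.5cm{\bf #1}\vskip+0.3cm}
\newcommand{\gap}{\vskip+0.3cm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{Large}
\centerline{On the number of extremal positive definite quadratic forms}
\end{Large}
\vskip+1cm

\begin{small}
{\bf Abstract:}
We show that there are at least $\exp\big((\frac58-o(1))n^2\log n\big)$ classes of extremal forms in $n$ variables, and at most $\exp\big((\frac54+o(1))n^2\log n\big)$ classes of perfect forms. The earlier constants were $\frac12$ and $\frac52$.
\end{small}

\sect{1. Introduction.}

Consider a positive definite quadratic form $Q({\bf x})={\bf x}^\top\mathfrak Q\,{\bf x}$ on a lattice $\Lambda\subset\mathbb R^n$. A choice of basis turns it into a form on $\mathbb Z^n$, defined up to integer equivalence. Write $m_Q$ for the least value of $Q$ on $\Lambda\setminus\{{\bf 0}\}$, and $\Sigma_Q$ for the set of {\it minimal vectors}, at which this value is taken. The form is {\it perfect} if the matrices ${\bf x}{\bf x}^\top$, ${\bf x}\in\Sigma_Q$, span the space of symmetric matrices. It is {\it extremal} if it is a local maximum of $m_Q/(\det\mathfrak Q)^{1/n}$. By Vorono\"{\i}'s theorem (\cite{V}, \cite[Theorem 3.4.6]{Mar}) the extremal forms are the perfect eutactic ones. In other words,
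\begin{equation}\label{vor}
Q\text{ is extremal}\iff \mathfrak Q^{-1}\text{ is an interior point of }\ {\rm cone}\,\{{\bf x}{\bf x}^\top:\ {\bf x}\in\Sigma_Q\}.
\end{equation}

Let $E_n\le P_n$ count the extremal and the perfect forms in $n$ variables, up to equivalence and scaling. For example, $E_8=2408$ and $P_8=10916$, see \cite{DSV}. For large $n$, Bacher \cite{B} proved that $P_n>\exp(n^{1-\varepsilon})$. The strongest estimates for $E_n$ that we found in the literature are
\begin{equation}\label{old}
\exp\Big(\frac12\,n^2\log n-O(n^2)\Big)\le E_n\le P_n\le\exp\Big(\frac52\,n^2\log n+O(n^2)\Big).
\end{equation}
The lower one is Moshchevitin's \cite{M1} and the upper one is van Woerden's \cite{W}. The constant $\frac52$ was made explicit in \cite{M2}, where a possible reduction to $\frac94$ is mentioned. We improve both constants.

\gap
{\bf Theorem 1.} {\it As $n\to\infty$,}
$$
E_n\ge\exp\Big(\Big(\frac58-o(1)\Big)n^2\log n\Big).
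$$

{\bf Theorem 2.} {\it For every $n$ we have $P_n\le (n+1)!\;n^{5n(n+1)/4}$.}
\gap

So the constant $\frac12$ is not optimal even for extremal forms, and the ratio of the upper constant to the lower one drops from $5$ to $2$. We do not determine the limit of $\log E_n/(n^2\log n)$, nor prove that it exists.

The forms in \cite{M1} come from overlattices of the single lattice ${\bf A}_n$. We apply the same step to a large family of extremal lattices with minimum $1$ and covolume roughly $T^{-n}$. Each of them has roughly $T^{n^2}$ times fewer suitable overlattices than ${\bf A}_n$, but the family has about $T^{3n^2/2}$ members. The construction works for $T$ up to about $n^{1/4}$, a restriction imposed by Lemma 2.

Several tools are borrowed. Lemma 2 uses the Reed--Solomon lattices of Bennett and Peikert \cite{BP}, from which large kissing numbers were obtained in \cite{LK,BHLS}. It also uses Sauer's lemma in the manner of Micciancio \cite{Mic}. Lemma 3 is the usual argument for expander codes \cite{SS}. The graph in Section 4 is due to Alon, Moitra and Sudakov \cite{AMS}. A related phenomenon, almost factorially many facets of $0/1$-polytopes, was found by Castillo and Ferroni \cite{CF}. Theorem 2 uses a variant of the barycenter matrix, for which see \cite{DEKM}.

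\gap
Sections 2--7 prove Theorem 1, and Section 8 proves Theorem 2. In Sections 2--7 we fix $0<\varepsilon<1/100$ and take $n$ large in terms of $\varepsilon$. Implied constants depend only on $\varepsilon$, and $[j]=\{1,\dots,j\}$. Choose primes $T$ and $p$ with
$$
n^{1/4-\varepsilon}\le T\le 2n^{1/4-\varepsilon},\qquad n^{1-2\varepsilon}\le p\le 2n^{1-2\varepsilon},
$$
and put
$$
k=\lceil1/\varepsilon\rceil,\quad d=\lceil2\log_2n\rceil,\quad R=\lfloor T/d\rfloor,\quad s=R^2,\quad w=d^5T^2,\quad \delta=\frac1{2T^2},\quad \eta=n^{-d}.
$$
Note that $\eta$ decays faster than any fixed power of $n$.

\sect{2. A polyhedron with many vertices.}

By the pigeonhole principle there are integers $\alpha_i,\beta_c$ $(i,c\in[k])$ such that the set $\mathscr Z$ of arrays $(z_{ic})\in[R]^{k\times k}$ satisfying
$$
\sum_c z_{ic}=\alpha_i\ \ \text{for all }i,\qquad \sum_i\binom{z_{ic}+1}2=\beta_c\ \ \text{for all }c
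$$
has at least $k^{-2k}R^{k^2-3k}$ elements. Put $M=4kR$. Given permutations $\pi_{ic}$ of $[s]$ and arrays $z^{(1)},\dots,z^{(s)}\in\mathscr Z$, define ${\bf y}=(y_{icr})\in\mathbb Z^{k\times k\times s}$ by
$$
y_{i,c,\pi_{ic}(l)}=M(s+1-l)+z^{(l)}_{ic},\qquad l\in[s].
$$
Different choices give different points. Hence the set $\mathscr Y$ of these points satisfies
\begin{equation}\label{Y}
\log|\mathscr Y|=k^2\log s!+s\log|\mathscr Z|\ge k^2s\,\big(3(1-\varepsilon)\log R-O(1)\big).
\end{equation}

We call $c$ the {\it colour} of $(c,r)\in[k]\times[s]$. Let $l\in[s]$. A set $X\subset[k]\times[s]$ has {\it shape} $(l,0)$ if it contains $l$ elements of each colour. For $c\in[k]$, it has shape $(l,c)$ if it contains $l$ elements of colour $c$ and $l-1$ elements of every other colour.

A {\it test} $\tau$ consists of a shape $(l,c)$, sets $X_1,\dots,X_k$ of this shape, and numbers $t_1,\dots,t_k\in[R+1]$. Its {\it normal} is ${\bf n}_\tau=(t_i{\bf 1}_{X_i})_{i\in[k]}\in\mathbb Z^{k\times k\times s}$. Its {\it height} is $h(\tau)=\sum_ih_i(t_i,l,c)$, where
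$$
A_{il}=\sum_{j=1}^l\big(kM(s+1-j)+\alpha_i\big),\qquad h_i(t,l,0)=tA_{il},
$$
$$
h_i(t,l,c)=t\big(A_{i,l-1}+M(s+1-l)\big)+\binom t2+\beta_c{\bf 1}_{i=1}\qquad(c\in[k]).
$$
The $h_i$ are non-negative integers of size $n^{O(1)}$.

\gap
{\bf Lemma 1.} {\it Let ${\bf y}\in\mathscr Y$. Then $({\bf n}_\tau,{\bf y})\le h(\tau)$ for every test $\tau$. Call $\tau$ tight if equality holds. Every real array ${\bf y}'$ with $\|{\bf y}'-{\bf y}\|_\infty\le\frac12$ is a non-negative combination of normals of tight tests, with sum of coefficients at most $sM$.}
\gap

Proof. The entry $y_{i,c,\pi_{ic}(l)}$ decreases with $l$. So among the sets of shape $(l,c)$, the sum of the entries of ${\bf y}$ with first index $i$ is largest for the set $X_i^{lc}$ which takes, in each colour $c'$, the first values of $\pi_{ic'}$. This largest sum is $A_{il}$ for $c=0$, and $A_{i,l-1}+M(s+1-l)+z^{(l)}_{ic}$ for $c\in[k]$. For integers $t,z$ we have
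$$
\binom t2+\binom{z+1}2-tz=\frac{(z-t)(z-t+1)}2\ge0,
$$
with equality for $t\in\{z,z+1\}$. This proves the inequality. It also shows that a test with the sets $X_i^{lc}$ is tight if $c=0$, or if $c\in[k]$ and $t_i\in\{z^{(l)}_{ic},z^{(l)}_{ic}+1\}$ for all $i$.

Put $\bar t_{icl}=z^{(l)}_{ic}+\frac12+({\bf y}'-{\bf y})_{i,c,\pi_{ic}(l)}$. This lies between $z^{(l)}_{ic}$ and $z^{(l)}_{ic}+1$. So for $l\in[s]$ and $c\in[k]$ the array $(\bar t_{icl}{\bf 1}_{X_i^{lc}})_i$ is a convex combination of tight normals. Subtract all these $ks$ arrays from ${\bf y}'$. What remains at the place $(i,c,\pi_{ic}(l))$ is
$$
M(s+1-l)-\frac12-\sum_{j>l}\sum_{c'}\bar t_{ic'j}=\sum_{j\ge l}\nu_{ij},
$$
where $\nu_{is}=M-\frac12$ and $\nu_{ij}=M-\sum_{c'}\bar t_{i,c',j+1}$ for $j<s$. Thus the remainder is $\sum_j(\nu_{ij}{\bf 1}_{X_i^{j0}})_i$. All $\nu_{ij}$ lie in $[M/2,M]$. So the $j$-th summand is $M/2$ times a convex combination of tight normals of shape $(j,0)$ with $t_i\in\{1,2\}$. The coefficients add up to $ks+sM/2\le sM$.$\Box$

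\sect{3. Lattice ${\bf C}$ and hashing.}

{\bf Lemma 2.} {\it There are a lattice ${\bf C}\subset\mathbb Z^p$ and homomorphisms $\deg:{\bf C}\to\mathbb Z$ and ${\rm sym}:{\bf C}\to(\mathbb Z/2T\mathbb Z)^{d^2T^2}$ with the following properties.

{\rm({\bf i})} If ${\bf u}\ne{\bf 0}$ and $\deg{\bf u}\ne\pm1$, then $|{\bf u}|^2\ge(1+\varepsilon)w$.

{\rm({\bf ii})} If $\deg{\bf u}=1$, then $|{\bf u}|^2=w$ or $|{\bf u}|^2\ge w+2$.

{\rm({\bf iii})} The vectors with $\deg{\bf u}=1$ and $|{\bf u}|^2=w$ give all possible values of ${\rm sym}$.}
\gap

Proof. Index the coordinates by $x\in\mathbb F_p$ and put $j_0=\lceil(1+\varepsilon)w/2\rceil$. Sort the $w$-element subsets of $\mathbb F_p$ by their power sums of orders $1,\dots,j_0-1$. Some values $\sigma_1,\dots,\sigma_{j_0-1}$ are shared by a family $\mathscr F$ with
$$
|\mathscr F|\ge\binom pw p^{-(1+\varepsilon)w/2}\ge\big(p^{(1-\varepsilon)/2}/w\big)^w\ge2^w.
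$$
Let ${\bf C}$ consist of the ${\bf u}\in\mathbb Z^p$ for which there is an integer $\deg{\bf u}$ with
\begin{equation}\label{C}
\sum_xu_x=w\deg{\bf u},\qquad \sum_xu_xx^j\equiv\sigma_j\deg{\bf u}\pmod p\quad(1\le j<j_0).
\end{equation}

If $|\deg{\bf u}|\ge2$, then $|{\bf u}|^2\ge2w$. If $\deg{\bf u}=0$ and ${\bf u}\ne{\bf 0}$, the positive and negative parts of ${\bf u}$ are different multisets of the same size, with the same power sums of orders below $j_0$. By Newton's identities this size is at least $j_0$, so $|{\bf u}|^2\ge2j_0$. If $\deg{\bf u}=1$, then $|{\bf u}|^2-w=\sum u_x(u_x-1)$ is even and non-negative. This gives ({\bf i}) and ({\bf ii}).

Sauer's lemma \cite{Sa} says that a family of more than $\sum_{j<K}\binom pj$ subsets of a $p$-element set cuts out all subsets of some $K$-element set. It applies to $\mathscr F$ with $K=d^3T^2$, since $p^K<2^w$. Divide these $K$ coordinates into groups of $d$. To a group $x_1,\dots,x_d$ assign the residue $\sum_j2^{j-1}u_{x_j}$ modulo $2T$. These residues form ${\rm sym}({\bf u})$, and the indicator vectors of the members of $\mathscr F$ give ({\bf iii}).$\Box$

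\gap
The components of ${\rm sym}({\bf u})$, read modulo $T$ or modulo $2$, will be called {\it free symbols}.

Put $J=2^{10}T^2$. Given maps $\varphi_1,\dots,\varphi_d:[n]\to[J]$, define $H_j:\mathbb Z^n\to\mathbb F_T^J$ by $H_j{\bf e}_b={\bf e}_{\varphi_j(b)}$. Shorter vectors are padded with zeros.

\gap
{\bf Lemma 3.} {\it The maps $\varphi_j$ can be chosen so that the following holds. If ${\bf x}$ has between $2$ and $4T^2$ non-zero entries modulo $T$, then some $H_j{\bf x}$ has at least two non-zero entries.}
\gap

Proof. Choose the maps at random, and fix a set of $\nu$ indices with $2\le\nu\le4T^2$. Suppose fewer than two values of $\varphi_j$ are taken exactly once on this set. Then at least $(\nu-1)/2\ge\nu/4$ of its elements repeat an earlier value. This has probability at most $2^\nu(\nu/J)^{\nu/4}\le2^{-\nu}$. It remains to note that $\sum_{\nu\ge2}n^\nu2^{-\nu d}<1$.$\Box$

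\gap
{\bf Corollary.} {\it Let $|{\bf x}|^2\le4T^2$. If all $H_j{\bf x}$ vanish, then ${\bf x}\equiv{\bf 0}\pmod T$. If $H_j{\bf x}=t{\bf e}_{o_j}$ for all $j$, where $T\nmid t$, then ${\bf x}\equiv t{\bf e}_b\pmod T$, and $b$ is the only index with $\varphi_j(b)=o_j$ for all $j$.}

\sect{4. Test vectors.}

A matching in a graph is {\it induced} if no other edge joins two of its vertices. It is proved in \cite{AMS} that there are graphs with an arbitrarily large number $G$ of vertices and $\binom G2-o(G^2)$ edges, whose edges split into induced matchings of size $G^{1-o(1)}$ each. Cut these matchings into pieces of $k$ edges and delete the edges left over. This gives a graph on $[G]$, depending only on $\varepsilon$, with at least $(1-\varepsilon)G^2/2$ edges which split into induced matchings of exactly $k$ edges. Add an isolated vertex $0$.

Let $m=2^\rho$ satisfy $n^{1-\varepsilon}/2<m\le n^{1-\varepsilon}$, and put
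$$
q=\Big\lfloor\frac{n-m-3}{Gks}\Big\rfloor,\qquad n_1=qks.
$$
Divide the coordinates of $\mathbb Z^{n-m}$ into {\it blocks} $U_0,\dots,U_G$. In each of $U_1,\dots,U_G$ the coordinates are numbered by $[n_1]$, which we identify with the set of triples $(I,c,r)\in[q]\times[k]\times[s]$. The block $U_0$ holds the remaining coordinates. There are at least $3$ of them, and we number them by an initial segment of $[n_1]$. Write ${\bf x}_a$ for the part of ${\bf x}$ in $U_a$, and ${\bf e}_{a,b}$ for the unit vectors.

Let ${\rm bin}(I)\in\{0,1\}^d$ be the binary expansion of $I$. The {\it syndrome} $S({\bf x})$ is the list of all the vectors
$$
H_j{\bf x}_a\in\mathbb F_T^J\qquad\text{and}\qquad F_{cr}{\bf x}_a=\sum_Ix_{a,(I,c,r)}\,\big(1,{\rm bin}(I)\big)\in\mathbb F_T^{1+d}.
$$
Let ${\rm par}_a({\bf x})$ be the sum of the entries of ${\bf x}_a$ modulo $2$.

We use $O(1)$ {\it schemes} $\mu$ of two kinds.
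\begin{itemize}
\item Each of our matchings, with its edges written as $(a_i,a_i')$, $i\in[k]$, is a scheme of the first kind. Here $k_\mu=k$, and the tests and heights are those of Section 2.
\item Each pair $a_1<a_1'$ of non-adjacent vertices is a scheme of the second kind. Here $k_\mu=1$. A test consists of a shape, one set $X_1$ of this shape, and $t_1\in\{1,-1\}$. All heights are zero.
\end{itemize}
A scheme, one of its tests $\tau$, an index $b$ and a number $I\in[q]$ determine the {\it test vector}
\begin{equation}\label{test}
{\bf x}=\sum_{i=1}^{k_\mu}\Big(t_i\,{\bf e}_{a_i,b}+\sum_{(c,r)\in X_i}{\bf e}_{a_i',(I,c,r)}\Big).
\end{equation}
We now add coordinates so that the test vectors get almost the same length and their competitors become longer.

\gap
A {\it register} is a group of integer variables $z_v$, one for each element $v$ of a finite set of {\it states}. It is {\it sound} if one variable equals $1$ and the others vanish, and then it is in the corresponding state. For an integer-valued or vector-valued function $f$ of the state, the {\it value of $f$} on the register is the linear expression $\sum_vf(v)z_v$. On a sound register this is just $f$ of its state. A {\it bit} is a register with states $0,1$, and its name also denotes the value of its state.

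Each scheme $\mu$ gets the registers listed below, where $i\in[k_\mu]$, $j\in[d]$, $(c,r)\in[k]\times[s]$, and $t$ runs over the values allowed in its tests. Every variable has a weight. Put $\Omega=5\delta(R+1)^2$.
\begin{center}
\begin{tabular}{lll}
register & states & weight\\ \hline
$\mathscr R_{ij}$ & $(t,o)$ with $o\in[J]$ & $\Omega-\delta t^2$ if $j=1$; $\ \Omega$ if $j>1$\\
$\mathscr R_i$ & $(t,l,c')$ with $(l,c')$ a shape & $4\delta+\eta h_i(t,l,c')$\\
$\xi_{icr}$ & $0,1$ & $5\delta$ for state $0$; $\ 4\delta$ for state $1$\\
$\chi_j,\ \zeta_{icrj},\ \zeta'_{icrj}$ & $0,1$ & $4\delta$
\end{tabular}
\end{center}
These $O(dT^3)$ variables form a vector ${\bf z}$. Let $\Gamma_\mu$ be the group of integer pairs $({\bf u},{\bf z})$ with ${\bf u}\in{\bf C}$ which satisfy the following linear conditions.
\begin{enumerate}
\item The variables of each register add up to $\deg{\bf u}$.
\item The value of $t$ is the same on $\mathscr R_i,\mathscr R_{i1},\dots,\mathscr R_{id}$. The value of $o$ on $\mathscr R_{ij}$ and the value of $(l,c')$ on $\mathscr R_i$ do not depend on $i$.
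\item $\sum_r\xi_{icr}$ equals the value on $\mathscr R_i$ of the number of elements of colour $c$ required by the shape.
\item $\xi_{icr}+\chi_j=2\zeta_{icrj}+\zeta'_{icrj}$. For sound bits this gives $\zeta_{icrj}=\xi_{icr}\chi_j$.
\item The entries of $H_1{\bf z},\dots,H_d{\bf z}$ equal certain free symbols of ${\bf u}$.
\end{enumerate}
Define a homomorphism $\phi$ from $\Gamma_\mu$ to the group containing the syndromes as follows.
\begin{itemize}
\item In the block $a_i$, the $H_j$-component is the value of $t{\bf e}_o$ on $\mathscr R_{ij}$, and the $F$-components are free symbols.
\item In the block $a_i'$, the $F_{cr}$-component is $(\xi_{icr},\zeta_{icr1},\dots,\zeta_{icrd})$, and the $H$-components are free symbols.
\item In all other blocks $\phi$ is zero.
\end{itemize}
Let $\psi_0,\dots,\psi_G:\Gamma_\mu\to\mathbb F_2$ be further free symbols. We take all the free symbols used here and in condition 5 to be different. Only $O(dT^2)$ are needed, so there are enough.

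Put $\kappa_\mu=k_\mu d\,\Omega+5\delta k_\mu ks+4\delta N_\mu$, where $N_\mu$ is the number of registers $\mathscr R_i,\chi_j,\zeta_{icrj},\zeta'_{icrj}$. Then $\kappa_\mu=O(\delta R^2d)=O(1/d)$. Give each coordinate of ${\bf u}$ the weight $(1-\kappa_\mu)/w$.

Finally, let $\Gamma=\bigoplus_\mu\Gamma_\mu$ and extend $\phi,\psi_a$ additively. For ${\bf g}\in\Gamma$ write $\|{\bf g}\|^2=\sum_v\omega_vg_v^2$, where $v$ runs over all $O(p)$ coordinates and $\omega_v$ are their weights.

\gap
{\bf Lemma 4.} {\it {\rm({\bf i})} For each test vector {\rm(\ref{test})} there is ${\bf g}\in\Gamma$ with $\phi({\bf g})=S({\bf x})$, with $\psi_a({\bf g})={\rm par}_a({\bf x})$ for all $a$, and with
\begin{equation}\label{norm}
\delta|{\bf x}|^2+\|{\bf g}\|^2=1+\eta h(\tau).
\end{equation}

{\rm({\bf ii})} Suppose that ${\bf g}\in\Gamma\setminus\{{\bf 0}\}$, ${\bf x}\in\mathbb Z^{n-m}$, $\phi({\bf g})=S({\bf x})$ and $\delta|{\bf x}|^2+\|{\bf g}\|^2<1+1/w$. Then ${\bf x}$ or $-{\bf x}$ is a test vector, and {\rm(\ref{norm})} holds for its test.}
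\gap

Proof. ({\bf i}) We use only the summand $\Gamma_\mu$ of the given scheme. Put $\mathscr R_{ij}$ in the state $(t_i,\varphi_j(b))$, and $\mathscr R_i$ in the state given by $t_i$ and the shape. Let $\xi_{icr}$ indicate $X_i$, let $(\chi_j)={\rm bin}(I)$, and set the remaining bits by condition 4. By Lemma 2({\bf iii}) there is ${\bf u}$ of degree $1$ with $|{\bf u}|^2=w$ and with the required free symbols. Adding up the weights gives (\ref{norm}).

({\bf ii}) Consider a non-zero component $({\bf u},{\bf z})\in\Gamma_\mu$ of ${\bf g}$. If ${\bf u}={\bf 0}$, then all $H_j{\bf z}$ vanish. The Corollary then gives $|{\bf z}|^2\ge T^2$, so $\|{\bf g}\|^2\ge4\delta T^2=2$, which is impossible. Hence ${\bf u}\ne{\bf 0}$. By Lemma 2, the vector ${\bf u}$ contributes at least $1-\kappa_\mu$ to $\|{\bf g}\|^2$, and at least $(1+\varepsilon)(1-\kappa_\mu)$ unless $\deg{\bf u}=\pm1$. So ${\bf g}$ has only one non-zero component, and after a change of sign $\deg{\bf u}=1$.

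Now the variables of each register add up to $1$. If a register is not sound, the sum of their squares is therefore at least $3$. Drop the non-negative terms containing $\eta$, and split the rest of $\delta|{\bf x}|^2+\|{\bf g}\|^2$ into the following parts. Each part either equals its {\it nominal value} or exceeds it by at least $1/w$. (Note that $\delta\ge1/w$.)

(a) The vector ${\bf u}$. The nominal value is $1-\kappa_\mu$, and the claim is Lemma 2({\bf ii}).

(b) For each $i$, the registers $\mathscr R_{i1},\dots,\mathscr R_{id}$ together with $\delta|{\bf x}_{a_i}|^2$. The nominal value is $d\,\Omega$. An unsound register contributes at least $12\delta(R+1)^2$. This exceeds $\Omega$ by more than the possible deficit $\delta(R+1)^2$ of $\mathscr R_{i1}$, with at least $\delta$ to spare. If all $d$ registers are sound, they share one value $t$ and contribute $d\,\Omega-\delta t^2$. Since $|{\bf x}|^2\le4T^2$, the Corollary gives ${\bf x}_{a_i}\equiv t{\bf e}_b\pmod T$. As $|t|<T/2$, either ${\bf x}_{a_i}=t{\bf e}_b$ or $|{\bf x}_{a_i}|^2\ge t^2+1$.

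(c) For each $i,c,r$, the bit $\xi_{icr}$ together with $\delta\sum_Ix^2_{a_i',(I,c,r)}$. The nominal value is $5\delta$. An unsound bit contributes at least $12\delta$. For a sound bit we use $\sum_Ix_{a_i',(I,c,r)}\equiv\xi_{icr}\pmod T$. In state $0$ the nominal value is attained only if all these entries vanish. In state $1$ it is attained only if one entry is $1$ and the others vanish. Otherwise the excess is at least $\delta$.

(d) Each remaining register, with nominal value $4\delta$, and each remaining block of ${\bf x}$, with nominal value $0$.

The nominal values add up to $1$, so all of them are attained. In particular all registers are sound. By condition 2 and the Corollary, the index $b$ in (b) does not depend on $i$. By condition 4 and the $F$-components of $\phi$, each entry $1$ found in (c) has ${\rm bin}(I)=(\chi_j)$, so all of them have the same $I$. By conditions 2 and 3, the sets $X_i=\{(c,r):\xi_{icr}=1\}$ have a common shape. Thus ${\bf x}$ is a test vector. Restoring the terms containing $\eta$ gives (\ref{norm}).$\Box$

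\sect{5. Lattice $\mathcal L$.}

We next place $\Gamma$ isometrically in $\mathbb R^m$, where a lattice built from the Hamming code will hold it rigid. On $\mathbb R^n=\mathbb R^{n-m}\oplus\mathbb R^m$ consider the form
$$
Q_0({\bf x},{\bf v})=\delta|{\bf x}|^2+\tfrac14|{\bf v}|^2.
$$
Index the unit vectors ${\bf f}_j$ of $\mathbb R^m$ by $j\in\mathbb F_2^\rho$. For ${\bf v}\in\mathbb Z^m$ put
$$
{\rm cl}({\bf v})=\Big(\sum_jv_j,\ \sum_jv_jj\Big)\in\mathbb F_2\times\mathbb F_2^\rho .
$$
Split $\mathbb F_2^\rho$ into $m/4$ parallel affine planes. An integer vector which is constant on each of these planes has ${\rm cl}=0$.

Let $D=2pT^2wn^d$. Every weight $\omega_v$ lies in $D^{-1}\mathbb Z$ and is at least $1/(2w)$. We write the integer $D^2\omega_v$ as a sum of $O(\log D)$ numbers $4^j$, $0\le j\le j_v$, in which every such $j$ occurs at least $32$ times. To do so, take the largest $j_v$ with $32\sum_{j\le j_v}4^j\le D^2\omega_v$ and expand the remainder in base $4$.

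To each summand $4^j$ assign a plane of its own, and put the entry $2^j/D$ at its four points. This defines vectors ${\bf a}_v\in D^{-1}\mathbb Z^m$ with disjoint supports and with $\frac14|{\bf a}_v|^2=\omega_v$. There is enough room, since $p\log D=o(m)$. Put $\iota({\bf g})=\sum_vg_v{\bf a}_v$.

Let $|g|\le D/2$, and let ${\bf v}$ be an integer vector supported on the support of ${\bf a}_v$. Then
\begin{equation}\label{chain}
\tfrac14|g{\bf a}_v+{\bf v}|^2\ge
\begin{cases}\omega_vg^2+\frac18|{\bf v}|^2&\text{if }\omega_vg^2\le2,\\ 2&\text{if }\omega_vg^2>2.\end{cases}
\end{equation}
Indeed, in the first case all entries of $g{\bf a}_v$ lie in $[-\frac14,\frac14]$, because the largest one occurs on at least $32$ planes. In the second case, if $|g|2^{j_v}\le D/2$, then ${\bf 0}$ is a nearest integer point to $g{\bf a}_v$ and the bound is clear. Otherwise $D/4<|g|2^j\le D/2$ for some $j\le j_v$. Then $128$ entries of $g{\bf a}_v$ are at distance more than $\frac14$ from $\mathbb Z$.

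\gap
Fix linearly independent $\gamma_0,\dots,\gamma_G\in\mathbb F_2^\rho$. Let $\mathcal L$ be the set of vectors $({\bf x},\iota({\bf g})+{\bf v})$ with ${\bf x}\in\mathbb Z^{n-m}$, ${\bf g}\in\Gamma$, ${\bf v}\in\mathbb Z^m$ and
$$
S({\bf x})=\phi({\bf g}),\qquad {\rm cl}({\bf v})=\Big(0,\ \sum_a\big({\rm par}_a({\bf x})-\psi_a({\bf g})\big)\gamma_a\Big).
$$
It is a subgroup of $\mathbb Z^{n-m}\oplus D^{-1}\mathbb Z^m$. It contains the following {\it base vectors}, on which $Q_0=1$:
$$
\pm T{\bf e}_{a,b}\pm T{\bf e}_{a,b'}\ \ (b\ne b'),\qquad \pm T{\bf e}_{a,b}\pm{\bf f}_j\pm{\bf f}_{j+\gamma_a},\qquad \pm2{\bf f}_j,\qquad \pm{\bf f}_{j_1}\pm{\bf f}_{j_2}\pm{\bf f}_{j_3}\pm{\bf f}_{j_4},
$$
where $\{j_1,\dots,j_4\}$ is any affine plane. So $\mathcal L$ is a lattice of rank $n$. By Lemma 4({\bf i}), each test vector ${\bf x}$ has a {\it lift} $({\bf x},\iota({\bf g}))\in\mathcal L$ on which $Q_0=1+\eta h(\tau)$.

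\gap
{\bf Lemma 5.} {\it Consider a non-zero vector of $\mathcal L$ with $Q_0<1+1/w$. Either it is a base vector, or, up to sign, its first component is a test vector and $Q_0=1+\eta h(\tau)$.}
\gap

Proof. Write the vector as $({\bf x},\iota({\bf g})+{\bf v})$. Take ${\bf g}'\equiv{\bf g}\pmod D$ with $|g'_v|\le D/2$. Then ${\bf v}'={\bf v}+\iota({\bf g}-{\bf g}')$ is an integer vector with ${\rm cl}({\bf v}')={\rm cl}({\bf v})$. By (\ref{chain}) we have $\omega_vg_v'^2\le2$, and so $|g_v'|\le n$, for all $v$.

By (\ref{C}) and conditions 1--5, the group $\Gamma$ is defined by homogeneous equations with integer coefficients of size at most $n$, and by congruences modulo $p$ and $T$. (Here $\deg{\bf u}$ is read off as the sum of one register.) The vector ${\bf g}'$ satisfies the congruences. It satisfies the equations modulo $D>n^4$, hence exactly. So ${\bf g}'\in\Gamma$, and $\phi,\psi_a$ take the same values at ${\bf g}'$ and ${\bf g}$. We may therefore assume that ${\bf g}={\bf g}'$. Then (\ref{chain}) gives
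$$
Q_0\ge\delta|{\bf x}|^2+\|{\bf g}\|^2+\tfrac18|{\bf v}|^2 .
$$

If ${\bf g}\ne{\bf 0}$, Lemma 4({\bf ii}) applies and forces ${\bf v}={\bf 0}$. This is the second alternative.

If ${\bf g}={\bf 0}$, then $S({\bf x})=0$, and the Corollary gives ${\bf x}=T{\bf x}'$ with integer ${\bf x}'$. Hence $2|{\bf x}'|^2+|{\bf v}|^2\le4$. If ${\bf x}'={\bf 0}$, then ${\rm cl}({\bf v})=0$, which leaves only the last two types of base vectors. If $|{\bf x}'|^2=1$, then ${\rm cl}({\bf v})=(0,\gamma_a)$, which gives the second type. If $|{\bf x}'|^2=2$, then ${\bf v}={\bf 0}$. Since the $\gamma_a$ are distinct, both entries of ${\bf x}'$ lie in one block, which gives the first type.$\Box$

\sect{6. Quadratic forms.}

A {\it cell} is a triple $(\mu,b,I)$, where $\mu$ is a scheme of the first kind, $b\in[n_1]$ and $I\in[q]$. For every cell choose a point ${\bf y}^{\mu bI}\in\mathscr Y$. Let $\mathfrak B$ be the symmetric $n\times n$ matrix with the entry $y^{\mu bI}_{icr}$ at the pair of coordinates $(a_i,b)$ and $(a_i',(I,c,r))$, and with zeros elsewhere. Every pair of coordinates from adjacent blocks belongs to exactly one cell. There are at least $(1-\varepsilon)G^2n_1^2/2$ such pairs, and each cell contains $k^2s$ of them. By (\ref{Y}), the set $\mathscr B$ of these matrices satisfies
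\begin{equation}\label{B}
\log|\mathscr B|\ge\Big(\frac32(1-\varepsilon)^2-o(1)\Big)n^2\log T.
\end{equation}
Let $\mathfrak Q_0$ be the matrix of $Q_0$, and let $Q_{\mathfrak B}$ be the form with matrix
$$
\mathfrak Q=\mathfrak Q_0-\frac\eta2\,\mathfrak B .
$$

{\bf Lemma 6.} {\it For each $\mathfrak B\in\mathscr B$, the form $Q_{\mathfrak B}$ has minimum $1$ on $\mathcal L$ and is extremal.}
\gap

Proof. We have $|Q_{\mathfrak B}-Q_0|\le\eta n^{O(1)}Q_0$. So $Q_{\mathfrak B}$ is positive definite, and $Q_{\mathfrak B}>1$ wherever $Q_0\ge1+1/w$.

Base vectors and test vectors of the second kind never involve two adjacent blocks. Hence $Q_{\mathfrak B}=1$ on the former and on the lifts of the latter. Now consider a test vector of the first kind. Its matching is induced, so the only adjacent pairs among its blocks are the $(a_i,a_i')$. Therefore, by Lemma 1, the corresponding vectors of Lemma 5 have
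$$
Q_{\mathfrak B}=1+\eta\big(h(\tau)-({\bf n}_\tau,{\bf y}^{\mu bI})\big)\ge1 .
$$
Thus the minimum is $1$, and the lifts of tight tests are minimal vectors.

It remains to check (\ref{vor}). Put $\theta=\eta/(2\delta^2)$. Entrywise,
$$
\mathfrak Q^{-1}=\mathfrak Q_0^{-1}+\theta\mathfrak B+O(\eta^2n^{O(1)}).
$$
Let $\mathfrak Y$ be a symmetric matrix whose entries are within $\theta/4$ of those of $\mathfrak Q^{-1}$. We reduce $\mathfrak Y$ to zero by subtracting non-negative multiples of matrices ${\bf p}{\bf p}^\top$ with minimal vectors ${\bf p}$. After each of the first three steps, the current matrix is within $\eta n^{O(1)}$ of $\mathfrak Q_0^{-1}$.

{\it Adjacent blocks.} The entries of $\mathfrak Y$ in a cell form an array $\theta{\bf y}'$ with $\|{\bf y}'-{\bf y}^{\mu bI}\|_\infty\le\frac12$. If ${\bf p}$ is the lift of a test vector of this cell, then ${\bf p}{\bf p}^\top$ equals ${\bf n}_\tau$ on this cell and vanishes on all other cells. So Lemma 1 allows us to clear all cells.

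{\it Distinct non-adjacent blocks.} The tests of the second kind with shape $(1,c)$ give the test vectors $\pm{\bf e}_{a,b}+{\bf e}_{a',b'}$, for all $b$ and $b'$. Their lifts clear the entries between such blocks one at a time, whatever their signs. They do not affect the cells.

{\it Other off-diagonal entries.} Each remaining pair of coordinates lies in the support of a base vector ${\bf p}$. We may change signs in ${\bf p}$ to give the product of these two coordinates the sign we need. Average ${\bf p}{\bf p}^\top$ over all sign changes which preserve this product. The result has no other non-zero off-diagonal entry, so we can use it to clear the given one.

{\it The diagonal.} We are left with a diagonal matrix close to $\mathfrak Q_0^{-1}$. Its last $m$ entries are cleared by the vectors $2{\bf f}_j$. In a block of size $u\ge3$, its entries $\lambda_1,\dots,\lambda_u$ are almost equal, and
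$$
(\lambda_1,\dots,\lambda_u)=\frac1{u-2}\sum_{b<b'}\Big(\lambda_b+\lambda_{b'}-\frac{\lambda_1+\dots+\lambda_u}{u-1}\Big)({\bf e}_b+{\bf e}_{b'})
$$
has positive coefficients. So these entries are cleared by the pairs of vectors $T({\bf e}_{a,b}\pm{\bf e}_{a,b'})$, taken with equal coefficients.

Hence a whole neighbourhood of $\mathfrak Q^{-1}$ lies in the cone in (\ref{vor}).$\Box$

\sect{7. Overlattices and proof of Theorem 1.}

Since $\mathcal L\subset\mathbb Z^{n-m}\oplus D^{-1}\mathbb Z^m$ and $m\log D=o(n)$, the covolume of $\mathcal L$ with respect to $Q_{\mathfrak B}$ is at least
$$
\tfrac12\,\delta^{(n-m)/2}(2D)^{-m}\ge(2T)^{-n}.
$$
Let $V_n$ be the volume of the unit ball in $\mathbb R^n$. Choose a prime $P$ with $\frac1{16}\le P(2T)^nV_n\le\frac18$. Then
\begin{equation}\label{P}
\log P=n\Big(\frac12\log n-\log T\Big)+O(n).
\end{equation}
The next lemma is the averaging argument of \cite[Lemmas 3--5]{M1}, applied to $\mathcal L$.

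\gap
{\bf Lemma 7.} {\it For each $\mathfrak B\in\mathscr B$ there are at least $P^{n-1}/2$ lattices $\Lambda\supset\mathcal L$ of index $P$ on which $Q_{\mathfrak B}$ is extremal with minimum $1$.}
\gap

Proof. There are at least $P^{n-1}$ overlattices of index $P$. They lie in $\frac1P\mathcal L$, and any two of them intersect in $\mathcal L$. Measure lengths by $Q_{\mathfrak B}$. The lattice $\mathcal L$ contains $n$ independent vectors of length $1$, so it has a fundamental domain inside the ball of radius $n$. Comparing volumes, the number of points of $\frac1P\mathcal L$ in the closed unit ball is at most
$$
(P+n)^nV_n(2T)^n\le P^{n-1}/2.
$$
So at least $P^{n-1}/2$ overlattices acquire no new point in this ball. They have the same minimal vectors as $\mathcal L$. By (\ref{vor}) and Lemma 6, the form is extremal on each of them.$\Box$

\gap
Proof of Theorem 1. We have at least $|\mathscr B|P^{n-1}/2$ extremal pairs $(\Lambda,Q_{\mathfrak B})$, all with minimum $1$. Fix $n$ independent base vectors; they are minimal for every pair. An isometry from a pair onto a given Euclidean lattice is determined by the images of these vectors, and it determines both $\Lambda$ and $\mathfrak B$. A lattice has at most $3^n$ minimal vectors. So each equivalence class contains at most $3^{n^2}$ of our pairs. By (\ref{B}) and (\ref{P}),
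$$
\log E_n\ge\frac12\,n^2\log n+\Big(\frac12-3\varepsilon-o(1)\Big)n^2\log T\ge\Big(\frac58-2\varepsilon\Big)n^2\log n
$$
for all large $n$. Since $\varepsilon$ can be taken arbitrarily small, the theorem follows.$\Box$

\sect{8. Integral lattices and proof of Theorem 2.}

Here the determinant of a lattice means that of its Gram matrix. We use Minkowski's bound: a lattice of rank $j$ and determinant $\Delta$ has a non-zero vector of squared length at most $j\Delta^{1/j}$.

\gap
{\bf Lemma 8.} {\it For $\Delta\ge1$, the number of classes of positive definite integer symmetric $n\times n$ matrices with determinant at most $\Delta$ does not exceed $(n+1)!\,n^{n(n+1)/4}\Delta^{(n+1)/2}$.}
\gap

Proof. Put $\Delta_n=\Delta$ and $\Delta_{j-1}=j\Delta_j^{(j-1)/j}$ for $2\le j\le n$. Let $L_n$ be an integral lattice of rank $n$ with determinant at most $\Delta$. Successively let $L_{j-1}\subset L_j$ be the sublattice orthogonal to a shortest non-zero vector of the dual lattice $L_j^*$. Its determinant is $\det L_j$ times the squared length of this vector. So $\det L_j\le\Delta_j$ for all $j$.

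There are at most $\Delta_1$ choices for $L_1$. Given $L_{j-1}$, write $L_j=L_{j-1}+\mathbb Z{\bf v}$. The projection of ${\bf v}$ to the span of $L_{j-1}$ lies in $L_{j-1}^*$ and matters only modulo $L_{j-1}$. This gives $\det L_{j-1}$ choices. Once the projection is fixed, the integer $|{\bf v}|^2$ lies in an interval of length $\Delta_j/\det L_{j-1}$. So there are at most $\Delta_j+\Delta_{j-1}\le(j+1)\Delta_j$ choices for $L_j$, and at most $(n+1)!\prod_j\Delta_j$ choices in all. Finally,
$$
\frac{\log\Delta_i}i=\frac{\log\Delta}n+\sum_{j>i}\frac{\log j}{j-1},
$$
and therefore
$$
\sum_i\log\Delta_i=\frac{n+1}2\log\Delta+\frac12\sum_{j=2}^nj\log j\le\frac{n+1}2\log\Delta+\frac{n(n+1)}4\log n.\ \Box
$$

Proof of Theorem 2. Let $Q$ be a perfect form on $\mathbb Z^n$ with $m_Q=1$, and put $N=n(n+1)/2$. Choose minimal vectors ${\bf x}_1,\dots,{\bf x}_N$ for which the matrices ${\bf x}_i{\bf x}_i^\top$ are linearly independent. The matrix $\mathfrak M=\sum_i{\bf x}_i{\bf x}_i^\top$ is integer and positive definite, and ${\rm tr}\,\mathfrak Q\mathfrak M=N$.

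This matrix determines $Q$. Indeed, suppose that another perfect form $Q'$ with minimum $1$ leads to the same $\mathfrak M$. Then $\sum_iQ'({\bf x}_i)={\rm tr}\,\mathfrak Q'\mathfrak M=N$. So $Q'({\bf x}_i)=1$ for all $i$, and $Q'=Q$. After a change of basis, the same argument shows that inequivalent forms lead to inequivalent matrices.

The inequality of arithmetic and geometric means gives $\det\mathfrak Q\det\mathfrak M\le(N/n)^n\le n^n$, and Minkowski's bound gives $\det\mathfrak Q\ge n^{-n}$. Hence $\det\mathfrak M\le n^{2n}$. Lemma 8 with $\Delta=n^{2n}$ completes the proof.$\Box$

\end{document}
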